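\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ar}{\mathrm{ar}^*}
\newcommand{\La}{\mathrm{La}^*}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short proof of the anti-Ramsey theorems for tree posets and crowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patk\'os determined asymptotically the largest number of colors in a coloring of the Boolean lattice with no rainbow strong copy of a given tree poset or crown. We give one short, self-contained proof of both theorems, with explicit error terms. The main observation is that the usual minimum-degree deletion argument works for marked chains, provided that the markers are consecutive. The same argument reproves the Boehnlein--Jiang theorem on induced tree posets.
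\end{abstract}

\maketitle

\section{Introduction}

A \emph{strong embedding} of a finite poset $P$ is a map $g:P\to 2^{[n]}$ such that $g(p)\subseteq g(q)$ if and only if $p\le q$. Its image is a \emph{strong copy} of $P$. Let $\ar(n,P)$ be the largest number of colors used by a coloring of $2^{[n]}$ in which no strong copy of $P$ is \emph{rainbow}, that is, has all its colors distinct. For a poset or set of posets $\cP$, let $\La(n,\cP)$ be the largest size of a family in $2^{[n]}$ with no strong copy of (a member of) $\cP$. Put
\[
\cP^-(P)=\{P-m:\ m\text{ is maximal or minimal in }P\},\qquad N=\binom{n}{\lfloor n/2\rfloor}.
\]

The \emph{height} of a poset is the largest size of a chain in it. A \emph{tree poset} is a poset whose Hasse diagram is a tree. For $s\ge0$, the \emph{fork} $\vee_s$ consists of one element below an antichain of size $s$, and the \emph{broom} $\wedge_s$ is its dual. The \emph{crown} $O_{2k}$ has elements $a_1,\dots,a_k,b_1,\dots,b_k$ and relations $a_i,a_{i+1}<b_i$, with indices modulo $k$.

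\subsection*{Known results}
Let $T$ be a tree poset of height $h$. Bukh \cite{Bukh} proved that every family of size $(h-1+C_T/n)N$ contains $T$ as a not necessarily induced subposet, for a suitable constant $C_T$. Boehnlein and Jiang \cite{BJ} proved the induced version,
\begin{equation}\label{eq:BJ}
\La(n,T)=\Bigl(h-1+O\bigl(\sqrt{\ln n/n}\bigr)\Bigr)N .
\end{equation}
Jiang, Longbrake, Spiro and Yepremyan \cite{JLSY} proved supersaturation and counting versions. The main results of Patk\'os \cite[Theorems 1.5 and 1.6]{Patkos} are that
\[
\ar(n,T)=(1+o(1))\La(n,\cP^-(T))\qquad\text{and}\qquad \ar(n,O_{2k})=(1+o(1))N
\]
for every tree poset $T$ other than a fork or broom, and for every $k\ge3$. We prove both in the following form. Implied constants depend only on the poset.

\begin{theorem}\label{thm:main}
\textup{(i)} Let $T$ be a tree poset other than a fork or broom, and let $h$ be the least height of a member of $\cP^-(T)$. Then $h\ge2$, and both $\ar(n,T)$ and $\La(n,\cP^-(T))$ are
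\[
\Bigl(h-1+O\bigl((\ln n/n)^{1/2}\bigr)\Bigr)N .
\]
\textup{(ii)} For every $k\ge 3$, we have $\ar(n,O_{2k})=\bigl(1+O\bigl((\ln n/n)^{1/4}\bigr)\bigr)N$.
\end{theorem}

\subsection*{What is new}
The leading terms are due to Patk\'os. Our contribution is the proof, which also yields the error terms.

The only earlier proof we know is that of \cite{Patkos}. For trees it uses \eqref{eq:BJ}, two structural lemmas of Bukh on saturated posets, and a modified version of the main technical theorem of \cite{BJ}, which constructs a nested sequence of families of marked chains. For crowns it uses a separate argument, with two cases according to the size gap between comparable sets and several binomial estimates.

Nested sequences serve as a substitute for a subgraph of large minimum degree. Bukh \cite{Bukh} points to the lack of a good notion of minimum degree here, and the authors of \cite[Section 3]{JLSY} note that they could not obtain a single family of marked chains with the degree property they wanted. Lemma~\ref{lem:core} obtains a single family of large minimum degree by marking only \emph{consecutive} members of the set family on each chain. We then embed a tree greedily, giving each edge a private element of $[n]$. These elements certify all non-containments, including those needed for the anti-Ramsey problem. The only outside result we use is Chernoff's bound. In particular, \eqref{eq:BJ} is a by-product of the proof.

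Several ingredients are borrowed. Counting maximal chains goes back to Lubell \cite{Lubell}, and marked chains to \cite{Bukh}. Random chains are used to avoid obstacles near the middle layer in \cite{BJ}, and vertex-by-vertex embedding along a rank function is used in \cite{JLSY}. From \cite{Patkos} we take the reduction and the lower-bound coloring in Section~\ref{sec:proof}, the idea of tracking the elements that change along edges, and the idea of closing a crown by applying the pigeonhole principle to the legs of a spider.

\subsection*{Notation}
Put $d=\lceil 2\sqrt{n\ln n}\,\rceil$, and call $F\subseteq[n]$ \emph{central} if $\bigl||F|-n/2\bigr|\le d/2$. Chernoff's bound states that at most $2^{n+1}e^{-2a^2/n}$ sets satisfy $\bigl||F|-n/2\bigr|\ge a$, for any $a>0$. So the number $R$ of non-central sets satisfies
\[
R\le 2^{n+1}/n^2=O(n^{-3/2}N).
\]
We take $n$ large throughout. In particular $d\le n/3$, so central sets have size between $n/3$ and $2n/3$. Two comparable central sets differ in at most $d$ elements.

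\section{Three lemmas}

In this section $h\ge2$, $0<\eps\le1$ and $\delta=\eps/h^2$, and $\cF$ is a family of at least $(h-1+\eps)N$ central sets. We allow $\eps$ to depend on $n$. A \emph{maximal chain} always means a maximal chain of $2^{[n]}$.

\begin{lemma}[Minimum degree]\label{lem:core}
There are nonempty, not necessarily disjoint, families $\cF_1,\dots,\cF_h\subseteq\cF$ with the following property. For every $i$ and every $F\in\cF_i$, at least a $\delta$-fraction of the maximal chains through $F$ contain sets $F_1\subsetneq\dots\subsetneq F_h$ with $F_i=F$ and $F_j\in\cF_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $c(F)=n!/\binom{n}{|F|}\ge n!/N$ be the number of maximal chains through $F$, and put $S=\sum_{F\in\cF}c(F)\ge(h-1+\eps)\,n!$. A \emph{window} is a tuple $(\cC;F_1,\dots,F_h)$, where $\cC$ is a maximal chain and $F_1\subsetneq\dots\subsetneq F_h$ are consecutive members of $\cF\cap\cC$. Each $\cC$ carries at least $|\cF\cap\cC|-(h-1)$ windows, so the number of windows is at least
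\[
S-(h-1)\,n!\ \ge\ \frac{\eps}{h-1+\eps}\,S\ \ge\ h\delta S .
\]

As long as there is a pair $(F,i)$ for which the number of remaining windows with $F_i=F$ is positive but less than $\delta c(F)$, delete all those windows. Each pair is used at most once, so fewer than $h\delta S$ windows are deleted, and some window survives.

Let $\cF_i$ consist of the sets that occur as $F_i$ in a surviving window. Each $F\in\cF_i$ occurs as $F_i$ in at least $\delta c(F)$ surviving windows. These lie on distinct maximal chains: since the sets of a window are consecutive, $\cC$ and $F_i$ determine the window.
\end{proof}

Fix such families $\cF_1,\dots,\cF_h$. The next lemma says that we can step from one to another in many directions while leaving a few prescribed elements unchanged.

\begin{lemma}[One step]\label{lem:step}
Let $F\in\cF_i$, $j\in[h]\setminus\{i\}$ and $Z\subseteq[n]$. For at least $\delta n/3-d|Z|$ elements $x\in[n]$ there is a set $G\in\cF_j$, with $G\supset F$ if $j>i$ and $G\subset F$ if $j<i$, such that
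\[
x\in F\sd G\qquad\text{and}\qquad (F\sd G)\cap Z=\emptyset .
\]
\end{lemma}

\begin{proof}
Let $Y$ be the set of such elements $x$. Follow a uniformly random maximal chain through $F$, upwards from $F$ if $j>i$ and downwards if $j<i$. It adds the elements of $[n]\setminus F$, or removes those of $F$, in a uniformly random order $z_1,\dots,z_s$, where $s\ge n/3$.

By Lemma~\ref{lem:core}, with probability at least $\delta$ we reach a set $G\in\cF_j$ other than $F$. Both sets are central, so $z_1\in F\sd G\subseteq\{z_1,\dots,z_d\}$. In that event, either $Z$ meets $\{z_1,\dots,z_d\}$ or $z_1\in Y$. The union bound gives $\delta\le d|Z|/s+|Y|/s$, as required.
\end{proof}

A \emph{ranked tree} is a tree $H$ with a map $r:V(H)\to[h]$ that takes different values on adjacent vertices. A step from a vertex $u$ to a neighbor $v$ \emph{ascends} if $r(u)<r(v)$, and \emph{descends} otherwise.

\begin{lemma}[Greedy embedding]\label{lem:embed}
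Let $H$ be a ranked tree with $t$ edges, where $6dt\le\delta n$. There are sets $f(v)\in\cF_{r(v)}$ for $v\in V(H)$, and distinct labels $x_e\in[n]$ for $e\in E(H)$, such that for all vertices $p,q$ and edges $e$:
\begin{enumerate}
\item[(a)] $x_e\in f(p)\setminus f(q)$ if and only if the path from $p$ to $q$ descends along $e$;
\item[(b)] $f(p)\subseteq f(q)$ if and only if every step of the path from $p$ to $q$ ascends.
\end{enumerate}
\end{lemma}

\begin{proof}
Map one vertex $v_0$ to any member of $\cF_{r(v_0)}$, and grow the tree one edge at a time. Suppose that the next edge is $e=uv$, with $f(u)$ already defined. Let $Z$ be the set of labels chosen so far, and let $D$ be the union of the \emph{differences} $f(u')\sd f(v')$ of the edges $u'v'$ embedded so far. Then $|Z|<t$ and $|D|<dt$, so $\delta n/3-d|Z|>|D|$. Lemma~\ref{lem:step}, with $F=f(u)$, $i=r(u)$ and $j=r(v)$, therefore provides an element $x\notin D$ and a corresponding set $G$. Put $x_e=x$ and $f(v)=G$.

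At the end, $x_e$ lies in the difference of $e$ and in that of no other edge: it was chosen outside the earlier differences, and the later differences were chosen to avoid it. In particular the labels are distinct. As we walk along a path, the current set grows at ascending steps and shrinks at descending steps, and the membership of $x_e$ changes exactly when we cross $e$. This proves (a) and the ``if'' part of (b). The ``only if'' part of (b) follows from (a).
\end{proof}

\section{Embedding trees and crowns}

\begin{proposition}\label{prop:embed}
Let $m$ be a maximal element of a poset $P$ such that $P-m$ has height $h\ge2$. Suppose that either
\begin{enumerate}
\item[(i)] $P$ is a tree poset and $\eps=12h^2|P|d/n$, or
\item[(ii)] $P=O_{2k}$ with $k\ge3$, so that $h=2$, and $\eps=40\sqrt{kd/n}$.
\end{enumerate}
If $n$ is large, then for every family $\cF$ of at least $(h-1+\eps)N$ central sets there is a strong embedding of $P$ that maps $P-m$ into $\cF$ and maps $m$ to a non-central set.
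\end{proposition}

For large $n$ we have $\eps\le1$, so the lemmas apply with $\delta=\eps/h^2$.

\begin{proof}[Proof of \textup{(i)}]
For $p\ne m$, let $r(p)$ be the largest size of a chain with top element $p$. Such a chain avoids $m$, so $r(p)\le h$. Put $r(m)=h$. In the Hasse diagram of $P$, subdivide each edge $um$ with $r(u)=h$ by a new vertex of rank $1$. The result is a ranked tree $H$ with $t\le2|P|$ edges. Since $6dt\le\delta n$, Lemma~\ref{lem:embed} gives a map $f$ and labels $x_e$. Call an edge of $H$ \emph{ordinary} if both its ends lie in $P-m$. A step along an ordinary edge ascends exactly when it goes up in $P$.

Let $p,q\in P-m$. If $p\le q$, then a chain of covers from $p$ to $q$ avoids $m$, so it is an ascending path in $H$. Conversely, an ascending path from $p$ to $q$ cannot pass through $m$, which has the top rank, or through a new vertex, which has the bottom rank. So its edges are ordinary, and $p\le q$. By Lemma~\ref{lem:embed}(b), $f$ restricts to a strong embedding of $P-m$ into $\cF$.

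We extend this restriction by mapping $m$ to
\[
M=[n]\setminus\{x_e:\ e\text{ is ordinary and }x_e\notin f(m)\}.
\]
Since $|M|\ge n-|P|>2n/3$, the set $M$ is not central and is not contained in any central set. Let $p\in P-m$. Then $f(p)\subseteq M$ if and only if $f(p)\setminus f(m)$ contains no label of an ordinary edge. By Lemma~\ref{lem:embed}(a), this holds if and only if the path from $p$ to $m$ in $H$ ascends along all its ordinary edges. These are exactly the edges of the Hasse path from $p$ to $m$ other than the last one, and the last one always goes up because $m$ is maximal. Hence $f(p)\subseteq M$ if and only if $p<m$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
By symmetry we may assume $m=b_k$. Put $\ell=\lceil7/\delta\rceil$. Let $H$ be the spider formed by $\ell$ paths, each with $k-2$ edges, that share one end and are otherwise disjoint. Rank its vertices alternately $1$ and $2$, so that the leaves have rank $2$. It has $t\le 8k/\delta$ edges, and $\delta^2n=100kd$, so $12dt\le\delta n$. Embed $H$ by Lemma~\ref{lem:embed}. Let $Z$ be the set of all labels and $D$ the union of the differences of all edges, so that $|Z|=t$ and $|D|\le dt$.

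By Lemma~\ref{lem:step}, for each leaf $v$ there are at least $\delta n/3-2dt\ge\delta n/6$ elements $y\notin D$ for which some $A\in\cF_1$ satisfies
\[
A\subset f(v),\qquad y\in f(v)\setminus A,\qquad A\cap Z=f(v)\cap Z .
\]
Since $\ell\delta n/6>n$, the same $y$ works for two leaves. Denote the sets along the path between these leaves by
\[
B_1,A_2,B_2,\dots,A_{k-1},B_{k-1}.
\]
Let $A_1\subset B_1$ and $A_k\subset B_{k-1}$ be the two sets $A$ that come with $y$, and put $B_k=[n]\setminus\{y\}$. Then $B_k$ is not central, and all the other sets lie in $\cF$. We claim that
\begin{equation}\label{eq:crown}
A_i\subseteq B_j\quad\Longleftrightarrow\quad j\equiv i-1\text{ or }j\equiv i \pmod k .
\end{equation}
\begin{itemize}
\item Suppose $j=k$. As $y\in B_1\setminus D$, the element $y$ lies in every set of the spider, and hence in $A_2,\dots,A_{k-1}$. It lies in neither $A_1$ nor $A_k$. This gives \eqref{eq:crown}.
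\item Suppose $j<k$ and $1<i<k$. Then \eqref{eq:crown} follows from Lemma~\ref{lem:embed}(b), since an ascending path in $H$ has at most one edge.
\item Suppose $j<k$ and $i=1$. We have $A_1\subset B_1$. If $j\ge2$, then the label of the edge $B_1A_2$ lies in $B_1\setminus B_j$ by Lemma~\ref{lem:embed}(a). It also lies in $A_1$, because $A_1\cap Z=B_1\cap Z$. So $A_1\not\subseteq B_j$. The case $j<k$ and $i=k$ is symmetric.
\end{itemize}

It remains to exclude all other containments. Since $k\ge3$, \eqref{eq:crown} shows that for $i\ne i'$ some $B_j$ contains $A_{i'}$ but not $A_i$, so $A_i\not\subseteq A_{i'}$. Likewise, for $j\ne j'$ some $A_i$ is contained in $B_j$ but not in $B_{j'}$, so $B_j\not\subseteq B_{j'}$. Finally, $B_j\subseteq A_i$ would put both $A_j$ and $A_{j+1}$ inside $A_i$, which we have just excluded. Thus $a_i\mapsto A_i$, $b_j\mapsto B_j$ is a strong embedding.
\end{proof}

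\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $P$ be $T$ or $O_{2k}$. Choose a maximal or minimal element $m$ for which the height $h$ of $P-m$ is least. For the crown, $h=2$. For the tree, $h\le1$ would mean that every edge of the Hasse diagram contains $m$, making $T$ a fork or broom. So $h\ge2$. Taking complements shows that $\ar(n,P)$ and $\La(n,\cP^-(P))$ do not change when the order of $P$ is reversed. We may therefore assume that $m$ is maximal.

\emph{Lower bounds.} Let $\cM$ be the union of $h-1$ consecutive middle layers of $2^{[n]}$, so that $|\cM|=(h-1-O(1/n))N$. It has no chain of size $h$, so it contains no strong copy of a member of $\cP^-(P)$. Hence $\La(n,\cP^-(P))\ge|\cM|$.

Give the members of $\cM$ distinct colors, and give all other sets one further color. A rainbow strong copy of $P$ would have at most one set outside $\cM$. Such a set cannot lie between two members of $\cM$, so it would represent a maximal or minimal element. In any case $\cM$ would contain a strong copy of a member of $\cP^-(P)$, which is impossible. Hence $\ar(n,P)\ge|\cM|$.

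\emph{Upper bounds.} Take $\eps$ as in Proposition~\ref{prop:embed}, and put $K=(h-1+\eps)N+R$. A family of at least $K$ sets has at least $(h-1+\eps)N$ central members, so by the proposition it contains a strong copy of $P-m$. Hence $\La(n,\cP^-(P))<K$.

In a coloring with at least $K$ colors, at least $(h-1+\eps)N$ colors appear only on central sets. Form $\cF$ by choosing one set of each such color, and apply the proposition. The resulting strong copy of $P$ is rainbow: the members of $\cF$ have distinct colors, and none of these colors appears on the non-central image of $m$. Hence $\ar(n,P)<K$.

Finally, $R=O(n^{-3/2}N)$, while $\eps=O((\ln n/n)^{1/2})$ for trees and $\eps=O((\ln n/n)^{1/4})$ for crowns. The theorem follows. \qed

\section{Two by-products}

\subsection*{The Boehnlein--Jiang theorem}
Let $T$ be a tree poset of height $h\ge2$. Rank each vertex of its Hasse diagram by the largest size of a chain with that top element. Lemma~\ref{lem:embed}(b), with $\eps=6h^2|T|d/n$, gives $\La(n,T)<(h-1+\eps)N+R$ for large $n$. Together with the lower bound from the $h-1$ middle layers, this is \eqref{eq:BJ}.

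\subsection*{The remaining crown}
As observed in \cite{Patkos}, $\ar(n,O_4)=(2+o(1))N$. The argument given there now also becomes self-contained. The crown $O_4$ is an induced subposet of the tree poset $X$ given by $a_1,a_2<c<b_1,b_2$. Choosing one set of each color shows that $\ar(n,O_4)\le\La(n,X)=(2+o(1))N$.

For the lower bound, give the sets of two consecutive middle layers distinct colors, and give all other sets one further color. A rainbow strong copy $A_1,A_2,B_1,B_2$ of $O_4$ would have at least three sets in these layers. Up to relabeling and complementation, these are $A_1,A_2,B_1$. But then $B_1=A_1\cup A_2\subseteq B_2$, a contradiction.

\end{document}
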